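\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\reg}{\mathrm{reg}}

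\title{Higher Orbit Integrals, Constant Terms, and the Index Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song and Tang defined higher orbit integrals on a real reductive group $G$ and computed their pairing with the generators of $K_0(C^*_r(G))$. We give a short proof of their theorem. An idempotent determines one Schwartz function on a Levi subgroup. Its orbit integrals are the pairings to be computed, its character values are Chern numbers, and it is cuspidal. The theorem is then read off from a Fourier series on a torus. The proof uses neither the Fourier inversion of orbit integrals nor an index theorem. We also correct a sign in the formula at the identity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected linear real reductive group, $K$ a maximal compact subgroup, and $T$ a maximal torus of $K$. Integration over a semisimple conjugacy class is a trace on the Harish-Chandra Schwartz algebra $\cS(G)$, and so gives a functional on $K_0(\cS(G))=K_0(C_r^*(G))$. These functionals detect $K$-theory only when $G$ and $K$ have the same rank \cite{HW}. Song and Tang \cite{ST} found cyclic cocycles that do so in every rank.

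Take a parabolic subgroup $P=MAN$ for which $T$ is a Cartan subgroup of $M$. Put $n=\dim A$, and define $H\colon G=KMAN\to\ka\cong\R^n$ by $H(kmau)=\log a$. The \emph{higher orbit integral} of a semisimple element $x\in M$ is
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_x(f_0,\dots,f_n)=&\int_{M/Z_M(x)}\int_{K\times N}\int_{G^n}
\det\big(H(g_1\cdots g_nk),H(g_2\cdots g_nk),\dots,H(g_nk)\big)\\
&\quad f_0\big(khxh^{-1}uk^{-1}(g_1\cdots g_n)^{-1}\big)f_1(g_1)\cdots f_n(g_n)\,dg_1\cdots dg_n\,dk\,du\,dh .
\end{aligned}
\end{equation}
The main theorem of \cite{ST} evaluates $\Phi_x$ on a basis of $K_0(C^*_r(G))$. This article gives a shorter proof of it.

The case $G=M\times A$ shows what to do. Multiplication by the coordinate $H_j$ is then a derivation $\partial_j$ of the convolution algebra, and $\Phi_x$ is the ordinary orbit integral $O_x$ of the function
\[
\sum_{s\in S_n}\sgn(s)\,\big(f_0*\partial_{s(1)}f_1*\dots*\partial_{s(n)}f_n\big)\big|_M .
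\]
For general $G$ the map $H$ is not a homomorphism. However, the constant term along $N$ maps $\cS(G)$ homomorphically to an algebra of kernels with values in $\cS(MA)$, and the $\partial_j$ act on that algebra. The same expression therefore defines a function $F(f_0,\dots,f_n)\in\cS(M)$.

\medskip
\noindent{\bf Theorem I.} {\em (Theorem \ref{thm:cocycle}) We have $\Phi_x(f_0,\dots,f_n)=O_x\big(F(f_0,\dots,f_n)\big)$, and $\Phi_x$ is a continuous cyclic cocycle on $\cS(G)$.}

\medskip
\noindent{\bf Theorem II.} {\em (Theorem \ref{thm:fourier}) Let $\sigma$ be an irreducible tempered representation of $M$ with character $\Theta_\sigma$. Write $\widehat f(\varphi)$ for the action of $f$ on $\Ind_P^G(\sigma\otimes e^{i\varphi})$. Then
\[
\Theta_\sigma\big(F(f_0,\dots,f_n)\big)=(2\pi i)^{-n}\int_{\ka^*}\Tr\big(\widehat f_0\,d\widehat f_1\cdots d\widehat f_n\big).
\]}

As in \cite{ST}, we make $n$ even by passing to $G\times\R$ if necessary. Let $p$ be an idempotent, and consider the function $F(p,\dots,p)$. By Theorem I, its orbit integrals are the numbers we want. By Theorem II, its character values are Chern numbers. One more derivation shows that its orbit integrals vanish on the noncompact Cartan subgroups of $M$. Weyl's integration formula then identifies the Chern numbers with the Fourier coefficients of the orbit integral on $T$. This gives the main theorem, for the basis $[Q_\lambda]$ of Definition \ref{def:Q}.

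\medskip
\noindent{\bf Theorem III.} {\em (Theorem \ref{thm:pairing}) For every $\lambda\in\Lambda^+$ and $t\in T^{\reg}$,
\[
\langle\Phi_e,[Q_\lambda]\rangle=\frac{\epsilon(\lambda)}{|W_M|}\sum_{w\in W_K}\det(w|_{\ka})\,m\big(\sigma(w\lambda)\big),
\qquad
\langle\Phi_t,[Q_\lambda]\rangle=\frac{\sum_{w\in W_K}(-1)^we^{w\lambda}(t)}{\Delta(t)} .
\]}

Here $\Delta$ is the Weyl denominator of $M$, and $\sigma(\mu)$ is the (limit of) discrete series of $M$ with parameter $\mu$. Its Plancherel measure is $m(\sigma(\mu))$, and $\epsilon(\mu)=\pm1$ is the sign in its character formula. The factor $\det(w|_\ka)$ is absent from the 2019 version of \cite{ST}. Remark \ref{rmk:sign} shows that it cannot be omitted.

We know of two earlier routes to these formulas. The proof in \cite{ST} checks the cocycle identities by hand and applies the Fourier inversion formula for elliptic orbit integrals \cite{Herb}. It evaluates the three parts of that formula on explicit wave packets, with separate arguments for regular and singular $\lambda$. Hochs, Song and Tang \cite{HST} instead prove an index theorem for $\Phi_x$, using estimates for functions of the Dirac operator and a fixed point formula, and realize the generators as indices. None of these steps is needed here, and all $\lambda$ are treated at once. The description of $C^*_r(G)$ that defines the classes $[Q_\lambda]$ is quoted, as it is in \cite{ST}. Our computation applies to an arbitrary class and calls on that description only in its last step.

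Several ingredients are borrowed. The change of variables in Theorem I is essentially \cite[Lemma 3.1]{HST}, and \cite[Section 2.4]{HST} suggests that the pairing should factor through parabolic induction. The kernel homomorphism is a form of the bimodule of \cite{Clare,CCH}. Cocycles built from derivations are due to Connes \cite{Connes}, and the fact that derivations act trivially on the pairing goes back to Connes and Goodwillie \cite{Good}. The vanishing on noncompact Cartan subgroups is a Selberg principle. See \cite{JV,BB} for its treatment by noncommutative geometry, and \cite{HW,HST} for versions proved by index theory. Expanding a cuspidal function by Weyl's formula is Harish-Chandra's method \cite{HC66}; see also \cite{Arthur93}. Our contribution is to combine these ideas so that the pairing becomes a Fourier series.

Section \ref{sec:prelim} fixes notation and proves two elementary lemmas. Theorems I, II and III are proved in Sections \ref{sec:cocycle}, \ref{sec:fourier} and \ref{sec:pairing}. The results that we quote from representation theory are stated in the appendix, as (A1)--(A3), (B1)--(B4) and Theorem \ref{thm:structure}.

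\section{Preliminary}\label{sec:prelim}

\subsection{Cartan subgroups and Weyl groups}

Let $\theta$ be the Cartan involution, with $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $\ka$ be the centralizer of $\kt$ in $\mathfrak p$. Then $TA$ is the centralizer of $\kt$ in $G$, and it is a maximally compact Cartan subgroup. Write $Z_G(A)=M\times A$ and fix $P=MAN$. This is the group $P_\circ$ of \cite{ST}. The group $M$ may be disconnected. It belongs to Harish-Chandra's class, as do all the Levi subgroups below.

Fix linear coordinates $H_1,\dots,H_n$ on $\ka$, and regard them as homomorphisms $MA\to\R$. They determine a Haar measure on $A$, and dual coordinates $\varphi_j$ and an orientation on $\ka^*$.

The group $N_K(T)$ normalizes $M$ and $A$. Put
\[
W_K=N_K(T)/T,\qquad W_M=N_{K\cap M}(T)/T,\qquad (-1)^w=\det(w|_\kt).
\]
Choose positive roots $R^+$ for $(\mathfrak m,\kt)$, with half sum $\rho$, and put
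\[
\Delta=\prod_{\alpha\in R^+}(e^{\alpha/2}-e^{-\alpha/2}).
\]
Let $T^\reg$ be the set where $\Delta\ne0$. Let $\Lambda$ be the weight lattice of $T$ shifted by $\rho$; it is stable under $W_K$. The functions $\Delta$ and $e^\mu$, $\mu\in\Lambda$, are defined on a double cover of $T$, and their quotients are defined on $T^\reg$. Let $\Lambda^+$ be the set of elements of $\Lambda$ that are strictly dominant for $K$.

\begin{lemma}\label{lem:sign}
An element $w\in W_K$ multiplies both $\Delta$ and $\prod_{\alpha\in R^+}\alpha$ by $(-1)^w\det(w|_\ka)$.
\end{lemma}

\begin{proof}
No root of $(\mathfrak g,\kt\oplus\ka)$ vanishes on $\kt$. So a generic element of $i\kt$ in the chamber of $R^+$ defines a $\theta$-stable positive system, whose $\theta$-fixed roots are those in $R^+$. Since $G$ is connected, $w$ acts on $\kt\oplus\ka$ as an element of the complex Weyl group. Hence its determinant $(-1)^w\det(w|_\ka)$ is $(-1)^c$, where $c$ is the number of positive roots that $w$ makes negative. As $w$ commutes with $\theta$, those not fixed by $\theta$ occur in pairs $\{\alpha,\theta\alpha\}$. So only the roots in $R^+$ affect the parity of $c$.
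\end{proof}

\subsection{Schwartz functions and orbit integrals}

Let $\Xi$ be Harish-Chandra's spherical function and $\|g\|$ the distance from $eK$ to $gK$. The algebra $\cS(G)$ consists of the smooth functions whose left and right derivatives of all orders have finite norms
\[
\nu_s(f)=\sup_g\ \Xi(g)^{-1}(1+\|g\|)^s|f(g)|,\qquad s\geq0.
\]
It is dense in $C^*_r(G)$ and closed under holomorphic functional calculus \cite{Laf}.

Compact groups are given mass one. For a parabolic subgroup $Q=LU$ with $\theta$-stable Levi factor $L$, put $\delta(l)=|\det\Ad(l)|_{\mathfrak u}|$ and normalize the measures so that
\[
dg=\delta(l)\,dk\,dl\,du,\qquad g=klu .
\]
The orbit integral of a semisimple element $x\in L$ is $O_x(f)=\int_{L/Z_L(x)}f(hxh^{-1})\,dh$. It is continuous on $\cS(L)$ by (A1), and it is invariant under conjugation, so it is a trace. On $M$ we have $O_e(f)=f(e)$, and $O_t(f)=\int_Mf(hth^{-1})\,dh$ for $t\in T^\reg$.

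We call $f\in\cS(M)$ \emph{cuspidal} if $O_x(f)=0$ for almost every $x$ in each noncompact Cartan subgroup of $M$.

\subsection{Cyclic cohomology}

We follow \cite[Chapter III]{Connes}, and write $b$ for the Hochschild coboundary. A class $y\in K_0(\cA)$ has the form $[p]-[p_0]$, where $p$ is an idempotent matrix over the unitization of $\cA$ and $p_0$ is its scalar part. Cocycles are extended to such matrices by using the matrix trace, and by giving them the value zero when an argument is the adjoined unit. For a cyclic cocycle $\psi$ of even degree $n$ we put
\[
\langle\psi,y\rangle=c_n\,\psi(p,\dots,p),\qquad c_n=\frac{(2\pi i)^{n/2}}{(n/2)!}.
\]
If $p-p_0$ is a matrix of Schwartz functions on $\R^n$, then the Bott isomorphism $K_0(C_0(\R^n))\cong\Z$ is given by the Chern number
\begin{equation}\label{eq:chern}
y\longmapsto c_n(2\pi i)^{-n}\int_{\R^n}\Tr\big(p\,(dp)^n\big).
\end{equation}
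For $n=0$ this means $\Tr(p-p_0)$.

\begin{lemma}\label{lem:derivation}
Let $\tau$ be a trace on an algebra $\cA$, and let $\partial_1,\dots,\partial_n$ be commuting derivations with $\tau\circ\partial_j=0$.
\begin{enumerate}
\item The formula
$\psi(a_0,\dots,a_n)=\sum_{s\in S_n}\sgn(s)\,\tau(a_0\,\partial_{s(1)}a_1\cdots\partial_{s(n)}a_n)$
defines a cyclic cocycle.
\item Suppose that $n$ is even, and that some derivation $\partial$ commutes with the $\partial_j$ and satisfies $\tau\circ\partial=c\tau$ with $c\neq0$. Then $\psi$ pairs to zero with $K_0(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\cA\otimes\bigwedge\C^n$, the operator $d=\sum_j\partial_j\otimes e_j\wedge$ is a differential, and $\tau$ applied to the top component is a closed graded trace. Thus $\psi$ is the character of a cycle, and so it is a cyclic cocycle \cite[III.1]{Connes}.

For the second part, extend the data to matrices over the unitization, letting $\tau$ and the derivations vanish on the unit. For an idempotent $p$, the Leibniz rule and cyclicity give
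\[
c\,\psi(p,\dots,p)=(n+1)\,\psi(\partial p,p,\dots,p).
\]
Since $p(\partial p)p=0$, we have $\partial p=[a,p]$ with $a=[\partial p,p]$. Finally, $n$ is even, so $\psi([a,p],p,\dots,p)=b\psi(a,p,\dots,p)=0$.
\end{proof}

\section{Higher orbit integrals}\label{sec:cocycle}

\subsection{The constant term homomorphism}

Let $X$ be a compact manifold with a smooth measure and $L$ a reductive group. Let $\cA(X,L)=C^\infty(X\times X,\cS(L))$, with product and partial trace
\[
(aa')(\xi,\xi'')=\int_Xa(\xi,\xi')*a'(\xi',\xi'')\,d\xi',\qquad
\tr a=\int_Xa(\xi,\xi)\,d\xi\in\cS(L).
\]
For semisimple $x\in L$, the functional $\tau_x=O_x\circ\tr$ is a trace on $\cA(X,L)$. Multiplication by a continuous homomorphism $\ell\colon L\to\R$ is a derivation $\partial_\ell$, and these derivations commute. Since $\ell$ is constant on conjugacy classes,
\begin{equation}\label{eq:eigen}
\tau_x\circ\partial_\ell=\ell(x)\,\tau_x .
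\end{equation}
We will use this identity with $\ell(x)=0$ to get cocycles, and with $\ell(x)\neq0$ to get the Selberg principle.

\begin{lemma}\label{lem:constant}
Let $Q=LU$ be a parabolic subgroup of a group $G$ in Harish-Chandra's class. The formula
\[
f^Q(k,k')(l)=\delta(l)^{1/2}\int_Uf(kluk'^{-1})\,du
\]
defines a continuous algebra homomorphism $\cS(G)\to\cA(K,L)$.
\end{lemma}

\begin{proof}
Continuity follows from (A1). Let $y=klu$ and $y'=k'l'u'$. The substitution $u\mapsto l'uu'^{-1}l'^{-1}$ gives
\begin{equation}\label{eq:basic}
\int_Uf(yy'^{-1})\,du=\delta(ll')^{-1/2}f^Q(k,k')(ll'^{-1}).
\end{equation}
Integrating over $u'$ instead of $u$ gives the same result. Now integrate the identity
\[
(f*f')(yk''^{-1})=\int_Gf(yy'^{-1})f'(y'k''^{-1})\,dy'
\]
over $u$, and then carry out the integral over $u'$. The two factors $\delta(l')^{-1/2}$ from \eqref{eq:basic} cancel the density of $dy'$. What remains is $(f*f')^Q=f^Qf'^Q$.
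\end{proof}

\subsection{Higher cyclic cocycles}

Write $\partial_j=\partial_{H_j}$ on $\cA(K,MA)$.

\begin{definition}
For $f_0,\dots,f_n\in\cS(G)$, put
\[
F(f_0,\dots,f_n)=\sum_{s\in S_n}\sgn(s)\,\tr\big(f_0^P\,\partial_{s(1)}f_1^P\cdots\partial_{s(n)}f_n^P\big)\big|_M\in\cS(M).
\]
\end{definition}

\begin{theorem}\label{thm:cocycle}
For semisimple $x\in M$, the integral \eqref{eq:Phi} converges absolutely and equals $O_x(F(f_0,\dots,f_n))$. It is a continuous cyclic cocycle on $\cS(G)$.
\end{theorem}

\begin{proof}
In \eqref{eq:Phi} put $m=hxh^{-1}$ and
\[
y_0=kmu,\qquad y_j=g_j\cdots g_nk\quad(1\le j\le n),\qquad y_{n+1}=k .
\]
Write $y_j=k_jl_ju_j$, with $k_0=k_{n+1}=k$, $l_0=m$ and $l_{n+1}=e$. Subtracting from each column of the determinant the next one, we find that the integrand is
\[
\det\big(H(l_1l_2^{-1}),\dots,H(l_nl_{n+1}^{-1})\big)\prod_{j=0}^nf_j(y_jy_{j+1}^{-1}).
\]
Integrate over $u_0,\dots,u_n$, in this order, using \eqref{eq:basic}. Since $\delta(m)=1$, the powers of $\delta$ cancel the density of $dy_1\cdots dy_n$, and the product becomes $\prod_jf_j^P(k_j,k_{j+1})(l_jl_{j+1}^{-1})$. Expanding the determinant and integrating over the $k_j$ and $l_j$ gives $F(f_0,\dots,f_n)(m)$. The remaining integral over $h$ is $O_x$.

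The same computation with absolute values gives $O_x$ of a function whose norms $\nu_s$ are all finite, by (A1). This proves absolute convergence and justifies the changes in the order of integration.

Finally, $H_j(x)=0$, so \eqref{eq:eigen} gives $\tau_x\circ\partial_j=0$. Hence $\Phi_x$ is the pullback, under $f\mapsto f^P$, of the cocycle that Lemma \ref{lem:derivation} attaches to $\tau_x,\partial_1,\dots,\partial_n$.
\end{proof}

The proof works for every parabolic subgroup, and for every $x\in M$ whose orbit integral is bounded by one of the norms $\nu_s$.

\section{The Fourier transform of $\Phi_x$}\label{sec:fourier}

Let $(\sigma,V)$ be an irreducible tempered representation of $M$. For $\varphi\in\ka^*$, the representation $\pi_{\sigma,\varphi}=\Ind_P^G(\sigma\otimes e^{i\varphi})$ acts on the space
\[
\cH_\sigma=\{v\in L^2(K,V): v(km)=\sigma(m)^{-1}v(k)\text{ for }m\in K\cap M\},
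\]
which does not depend on $\varphi$. Put $\widehat f(\varphi)=\int_Gf(g)\pi_{\sigma,\varphi}(g)\,dg$.

\begin{theorem}\label{thm:fourier}
For $f_0,\dots,f_n\in\cS(G)$,
\[
\Theta_\sigma\big(F(f_0,\dots,f_n)\big)=(2\pi i)^{-n}\int_{\ka^*}\Tr\big(\widehat f_0\,d\widehat f_1\cdots d\widehat f_n\big).
\]
\end{theorem}

\begin{proof}
For $a\in\cA(K,MA)$, let $\widetilde a(\varphi)$ be the operator on $L^2(K,V)$ with kernel $(\sigma\otimes e^{i\varphi})(a(k,k'))$. By (B1), this kernel is smooth, takes trace class values, and is Schwartz in $\varphi$. The map $a\mapsto\widetilde a$ is multiplicative, and it turns $\partial_j$ into $-i\,\partial/\partial\varphi_j$. Fourier inversion on $A$ gives
\[
\Theta_\sigma(\tr a|_M)=(2\pi)^{-n}\int_{\ka^*}\Tr\widetilde a(\varphi)\,d\varphi .
\]
So it suffices to show that, for $a=f^P$, the operator $\widetilde a(\varphi)$ equals $\widehat f(\varphi)$ on $\cH_\sigma$ and vanishes on its orthogonal complement.

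Extend $v\in\cH_\sigma$ to $G$ by $v(k'l'u')=\delta(l')^{-1/2}(\sigma\otimes e^{i\varphi})(l')^{-1}v(k')$. By \eqref{eq:basic},
\[
(\widehat f(\varphi)v)(k)=\int_Gf(ky'^{-1})v(y')\,dy'=\int_K(\sigma\otimes e^{i\varphi})\big(f^P(k,k')\big)v(k')\,dk'.
\]
Replacing $k'$ by $k'm$, with $m\in K\cap M$, multiplies the kernel on the right by $\sigma(m)$. Hence the operator vanishes on $\cH_\sigma^\perp$.
\end{proof}

Theorems \ref{thm:cocycle} and \ref{thm:fourier} convert any expansion of $O_x$ in tempered characters of $M$ into an expansion of $\Phi_x$. The Plancherel formula and the formula of \cite{Herb} give in this way the Fourier transforms of $\Phi_e$ and $\Phi_t$ studied in \cite[Section 4]{ST}, as integrals over the tempered dual of $MA$. We shall not need these expansions.

\section{Higher index pairing}\label{sec:pairing}

From now on $n$ is even.

\subsection{Generators of $K_0(C^*_r(G))$}

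The family $\pi_{\sigma,\varphi}$ is a homomorphism $C_r^*(G)\to C_0(\ka^*,\cK(\cH_\sigma))$ \cite[Corollary 4.12]{CCH}. Together with the Bott isomorphism, it defines
\[
\deg_\sigma\colon K_0(C_r^*(G))\to\Z .
\]
For $\lambda\in\Lambda^+$, let $\bar\sigma(\lambda)$ be the contragredient of the representation $\sigma(\lambda)$ in (B2), and write $\deg_\lambda=\deg_{\bar\sigma(\lambda)}$. Let $B_\lambda$ be the summand of $C^*_r(G)$ that carries the representations $\pi_{\bar\sigma(\lambda),\varphi}$, as in Theorem \ref{thm:structure}.

\begin{lemma}\label{lem:generator}
The map $\deg_\lambda$ is an isomorphism on $K_0(B_\lambda)$, and it is zero on $K_0(B_\mu)$ for $\mu\neq\lambda$.
\end{lemma}

\begin{proof}
We use Theorem \ref{thm:structure} and its notation. The second claim is immediate. The representations $\pi_{\bar\sigma(\lambda),\varphi}$ are irreducible and pairwise inequivalent, so $B_\lambda\to C_0(\ka^*,\cK)$ is onto \cite[11.1.6]{Dix}. It remains to see that the kernel has zero $K$-theory.

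The kernel is Morita equivalent to that of $\mathrm{id}\otimes\chi_1\otimes\dots\otimes\chi_r$. Now $D$ is the algebra of $C_0$-functions $[0,\infty)\to M_2(\C)$ that are diagonal at $0$, and $\chi_j$ is one of the diagonal entries at $0$. So $\ker\chi_j$ is Morita equivalent to the contractible algebra $C_0([0,\infty))$. Applying the $\chi_j$ one at a time therefore induces isomorphisms on $K$-theory.
\end{proof}

\begin{definition}\label{def:Q}
Let $[Q_\lambda]$ be the generator of $K_0(B_\lambda)\cong\Z$ with $\deg_\lambda[Q_\lambda]=\epsilon(\lambda)$.
\end{definition}

These classes form a basis of $K_0(C^*_r(G))$. Up to sign, they are the generators that \cite[Section 5.1]{ST} represents by wave packets.

\subsection{The main results}

\begin{theorem}\label{thm:pairing}
Let $\lambda\in\Lambda^+$.
\begin{itemize}
\item At the identity,
\[
\langle\Phi_e,[Q_\lambda]\rangle=\frac{\epsilon(\lambda)}{|W_M|}\sum_{w\in W_K}\det(w|_\ka)\,m\big(\sigma(w\lambda)\big).
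\]
\item For $t\in T^\reg$,
\[
\langle\Phi_t,[Q_\lambda]\rangle=\frac{\sum_{w\in W_K}(-1)^we^{w\lambda}(t)}{\Delta(t)}.
\]
\end{itemize}
\end{theorem}

The proof occupies Sections \ref{sec:cuspidal} and \ref{sec:proof}. The numerators in the second formula are a basis for the $W_K$-antisymmetric elements of $\Z[\Lambda]$, which gives the following consequence.

\begin{corollary}
The map $y\mapsto\Delta(t)\langle\Phi_t,y\rangle$ is an isomorphism from $K_0(C_r^*(G))$ onto the group of $W_K$-antisymmetric elements of $\Z[\Lambda]$.
\end{corollary}

\begin{remark}
Here is how our conventions compare with those of \cite{ST}.
\begin{itemize}
\item The factor $(-1)^{\dim A}$ appearing there is $1$, since $n$ is even. Our constant $c_n$ makes the Bott class of $A$ pair to $1$, as is assumed there.
\item The index set $\Lambda_K^*+\rho_c$ used there equals $\Lambda^+$ when $K\to SO(\mathfrak p)$ lifts to the spin group. Otherwise it has to be replaced by $\Lambda^+$ for the second formula to define a function on $T^\reg$.
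\item Already for compact $G$, the orbit integral of the idempotent of a representation is the conjugate of its character. This is why we label by contragredients. The other labelling replaces $t$ by $t^{-1}$.
\item The sign $\epsilon(\lambda)$ depends on $R^+$. For a given $\lambda$, one can choose $R^+$ so that it is $1$.
\end{itemize}
\end{remark}

\begin{remark}\label{rmk:sign}
If $W_K$ preserves the orientation of $\ka$, as it does in the equal rank case, then the first formula is the one printed in the 2019 version of \cite{ST}. Otherwise the sum is zero, because $m(\sigma(w\lambda))$ does not depend on $w$, and the printed formula needs the factor $\det(w|_\ka)$.

For example, take $G=SL(3,\C)$. Then $M=T$ and $\Delta=1$, so $e\in T^\reg$. The second formula, which is the same in \cite{ST}, forces $\langle\Phi_e,[Q_\lambda]\rangle=\sum_w(-1)^w=0$. The sum of Plancherel measures without signs is $6$.
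\end{remark}

\subsection{The function attached to an idempotent}\label{sec:cuspidal}

Let $y=[p]-[p_0]$ be any class in $K_0(\cS(G))$. The left and right $K$-finite functions form a dense subalgebra of $\cS(G)$. It is an increasing union of corners, so it is closed under holomorphic functional calculus. We may therefore take the entries of $p-p_0$ to be $K$-finite. Put
\[
F_p=c_n\,F(p,\dots,p)\in\cS(M),
\]
where $\tr$ now includes the matrix trace, and $\tr$ and the $\partial_j$ vanish on the adjoined unit. Theorems \ref{thm:cocycle} and \ref{thm:fourier} extend to such matrices.

\begin{proposition}\label{prop:Fp}
The function $F_p$ has the following properties.
\begin{enumerate}
\item $O_x(F_p)=\langle\Phi_x,y\rangle$ for semisimple $x\in M$.
\item $\Theta_\sigma(F_p)=\deg_\sigma(y)$ for every irreducible tempered representation $\sigma$ of $M$.
\item $F_p$ is cuspidal.
\end{enumerate}
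\end{proposition}

\begin{proof}
The first property is Theorem \ref{thm:cocycle}. By $K$-finiteness, $\widehat p-p_0$ is a finite matrix of Schwartz functions on $\ka^*$. So the second property follows from Theorem \ref{thm:fourier} and \eqref{eq:chern}.

For the third, let $J$ be a $\theta$-stable Cartan subgroup of $M$ whose vector part $A'$ is nontrivial. Its centralizer $Z_M(A')=L'=M'\times A'$ is the Levi factor of a parabolic subgroup $L'U'$ of $M$. Almost every $x\in J$ is regular and has a nontrivial component in $A'$. For such an $x$, choose a homomorphism $\ell\colon L'A\to\R$ with $\ell(x)\ne0$.

Apply Lemma \ref{lem:constant}, for the parabolic subgroup $L'AU'$ of $MA$, to the values of our kernels. This gives the second of the homomorphisms
\[
\cS(G)\longrightarrow\cA(K,MA)\longrightarrow\cA\big(K\times(K\cap M),L'A\big).
\]
It commutes with $\partial_1,\dots,\partial_n$, because $H$ vanishes on $M$. By (A2), it pulls $\tau_x$ back to a nonzero multiple of $\tau_x$. So $\Phi_x$ is a multiple of the pullback of the cocycle defined by $\tau_x,\partial_1,\dots,\partial_n$ on the last algebra. That algebra carries the further derivation $\partial_\ell$. By \eqref{eq:eigen} and the second part of Lemma \ref{lem:derivation}, we get $O_x(F_p)=\langle\Phi_x,y\rangle=0$.
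\end{proof}

\subsection{Proof of Theorem \ref{thm:pairing}}\label{sec:proof}

\noindent{\bf Step 1: Fourier coefficients.}
Let $f\in\cS(M)$ be cuspidal. By (A3), the function $\Delta(t)O_t(f)$ is bounded and continuous on $T^\reg$. So it is determined by its Fourier coefficients
\[
a_\mu(f)=\int_T\Delta(t)O_t(f)\,e^{-\mu}(t)\,dt,\qquad\mu\in\Lambda .
\]
By Lemma \ref{lem:sign}, they satisfy $a_{w\mu}=(-1)^wa_\mu$ for $w\in W_M$. Since $f$ is cuspidal, only $T$ contributes to Weyl's formula (B1). Inserting the character formula (B2) gives
\begin{equation}\label{eq:coefficient}
\Theta_{\bar\sigma(\mu)}(f)=\frac1{|W_M|}\int_T\Delta(t)O_t(f)\,\overline{\Delta(t)\Theta_{\sigma(\mu)}(t)}\,dt=\epsilon(\mu)\,a_\mu(f).
\end{equation}
For the same reason, a character that vanishes on $T^\reg$ vanishes on $f$. So only the discrete series contribute to the Plancherel formula (B3), and
\begin{equation}\label{eq:identity}
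f(e)=\frac1{|W_M|}\sum_{\mu\in\Lambda}m\big(\sigma(\mu)\big)\,\epsilon(\mu)\,a_\mu(f).
\end{equation}

\medskip
\noindent{\bf Step 2: Symmetry under $W_K$.}
Let $y$ and $F_p$ be as in Section \ref{sec:cuspidal}, and let $w\in N_K(T)$. Put $F_p^w(g)=F_p(w^{-1}gw)$ and $\sigma^w(g)=\sigma(wgw^{-1})$ for $g\in M$. Let $\sigma$ be a discrete series or a limit of discrete series. By (B4), the family $\pi_{\sigma^w,\varphi}$ is the family $\pi_{\sigma,\varphi}$ reparametrized by $w$. This multiplies Chern numbers by $\det(w|_\ka)$, so Proposition \ref{prop:Fp} gives
\[
\Theta_\sigma(F^w_p)=\Theta_{\sigma^w}(F_p)=\deg_{\sigma^w}(y)=\det(w|_\ka)\deg_\sigma(y)=\det(w|_\ka)\,\Theta_\sigma(F_p).
\]
By \eqref{eq:coefficient}, all the coefficients $a_\mu$ of the cuspidal function $F_p^w-\det(w|_\ka)F_p$ vanish. Hence
\[
O_{w^{-1}tw}(F_p)=\det(w|_\ka)\,O_t(F_p),\qquad t\in T^\reg .
\]
By Lemma \ref{lem:sign}, the function $\Delta(t)O_t(F_p)$ is therefore antisymmetric under all of $W_K$.

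\medskip
\noindent{\bf Step 3: Conclusion.}
By antisymmetry, $a_\mu(F_p)=0$ when $\mu$ is fixed by a reflection in $W_K$. Every other $\mu\in\Lambda$ is uniquely of the form $w\lambda$ with $w\in W_K$ and $\lambda\in\Lambda^+$. Then \eqref{eq:coefficient} and Proposition \ref{prop:Fp} give
\[
a_{w\lambda}(F_p)=(-1)^w\epsilon(\lambda)\deg_\lambda(y).
\]
These coefficients are square-summable integers, so only finitely many are nonzero. Summing the Fourier series, we obtain
\begin{equation}\label{eq:general-t}
\Delta(t)\,\langle\Phi_t,y\rangle=\sum_{\lambda\in\Lambda^+}\epsilon(\lambda)\deg_\lambda(y)\sum_{w\in W_K}(-1)^we^{w\lambda}(t).
\end{equation}
Whenever $m(\sigma(w\lambda))\neq0$, Lemma \ref{lem:sign} and the formula for $\epsilon$ in (B2) give $(-1)^w\epsilon(w\lambda)=\det(w|_\ka)\,\epsilon(\lambda)$. So \eqref{eq:identity} becomes
\begin{equation}\label{eq:general-e}
\langle\Phi_e,y\rangle=\frac1{|W_M|}\sum_{\lambda\in\Lambda^+}\deg_\lambda(y)\sum_{w\in W_K}\det(w|_\ka)\,m\big(\sigma(w\lambda)\big).
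\end{equation}

Formulas \eqref{eq:general-t} and \eqref{eq:general-e} hold for every class $y$, and their proof has not used Theorem \ref{thm:structure}. Now take $y=[Q_\lambda]$. By Lemma \ref{lem:generator}, $\deg_\mu(y)$ is $\epsilon(\lambda)$ for $\mu=\lambda$, and zero for all other $\mu\in\Lambda^+$. This proves Theorem \ref{thm:pairing}. \qed

\appendix
\bigskip
\noindent{\bf\Large Appendix}

\section{Integrals of Schwartz functions}

The following results are due to Harish-Chandra \cite{HC66,HC75}. In (A1) and (A2), $G$ is any group in his class and $Q=LU$ is a parabolic subgroup.

\begin{description}
\item[(A1)] Convolution is continuous on $\cS(G)$. The map $f\mapsto\delta(l)^{1/2}\int_Uf(lu)\,du$ is continuous from $\cS(G)$ to $\cS(L)$. For semisimple $x$, the functional $O_x$ is continuous on $\cS(G)$. The underlying estimates concern only the functions $\Xi(g)(1+\|g\|)^{-s}$. Thus the first two operations preserve finiteness of all the norms $\nu_s$, and $O_x$ converges absolutely when these norms are finite.

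\item[(A2)] If $x\in L$ is regular in $G$, there is a constant $c>0$ such that
\[
O^G_x(f)=c\;O_x^L\Big(l\mapsto\delta(l)^{1/2}\int_K\int_Uf(kluk^{-1})\,du\,dk\Big)\qquad\text{for all }f\in\cS(G).
\]

\item[(A3)] For $f\in\cS(M)$, the function $\Delta(t)O_t(f)$ is continuous and bounded on $T^\reg$.
\end{description}

\section{Characters and induced representations}

\begin{description}
\item[(B1)] \emph{Weyl's formula} \cite{HC66,HC75}. Let $\sigma$ be a tempered unitary representation of $M$ of finite length. The map $f\mapsto\sigma(f)$ is continuous from $\cS(M)$ to the trace class operators. Its trace $\Theta_\sigma(f)$ is the absolutely convergent integral of $f$ against a class function $\Theta_\sigma$. It equals
\[
\frac1{|W_M|}\int_T|\Delta(t)|^2\,\Theta_\sigma(t)\,O_t(f)\,dt
\]
plus finitely many weighted integrals of $O_x(f)$ over noncompact Cartan subgroups.

\item[(B2)] \emph{Discrete series and their limits} \cite[Chapter XII]{Knapp}. Suppose that $\mu\in\Lambda$ is orthogonal to no compact root of $M$; this holds for $\mu\in\Lambda^+$. Choose a positive system that makes $\mu$ dominant. Let $\sigma(\mu)$ be the corresponding discrete series or limit of discrete series of $M$. It is induced from the identity component, which contains the center of $M$. It is irreducible and tempered, and on $T^\reg$ we have
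\[
\Delta\,\Theta_{\sigma(\mu)}=\epsilon(\mu)\sum_{w\in W_M}(-1)^we^{w\mu},\qquad\epsilon(\mu)=\pm1 .
\]
If $\mu$ is orthogonal to a compact root, then the sum is zero, and we put $\sigma(\mu)=0$ and $\epsilon(\mu)=1$.

The discrete series are the $\sigma(\mu)$ with $\mu$ orthogonal to no root of $M$. Each occurs for exactly $|W_M|$ values of $\mu$. For these $\mu$,
\[
\epsilon(\mu)=(-1)^{\frac12\dim M/(K\cap M)}\,\sgn\prod_{\alpha\in R^+}\langle\alpha,\mu\rangle .
\]

\item[(B3)] \emph{The Plancherel formula} \cite{HC76}. Let $m(\sigma)$ be the formal degree of $\sigma$ if $\sigma$ is a discrete series of $M$, and zero otherwise. Note that $m(\bar\sigma)=m(\sigma)$. For $f\in\cS(M)$, the value $f(e)$ is $\sum_\sigma m(\sigma)\Theta_\sigma(f)$ plus integrals of tempered characters induced from proper parabolic subgroups. These induced characters vanish on $T^\reg$.

\item[(B4)] \emph{Intertwining operators} \cite[Section 8]{KS}, \cite[Theorem 2.1]{Arthur89}. Let $\sigma$ be a discrete series or a limit of discrete series of $M$, and let $w\in N_K(T)$. There is a strongly continuous family of unitaries $\cH_{\sigma^w}\to\cH_\sigma$, indexed by $\varphi\in\ka^*$, that intertwine $\pi_{\sigma^w,\varphi}$ with $\pi_{\sigma,w\varphi}$.
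\end{description}

\section{The summands of $C^*_r(G)$}

The generators in Theorem III are defined by the following description of $C_r^*(G)$. The decomposition and the Morita equivalence are established in \cite{Was,CCH,CHST}. The summands with nonzero $K$-theory are parametrized by dominant weights in \cite{CHS}. We express that parametrization through limits of discrete series, by means of \cite{KZ} and \cite[Corollary 14.72]{Knapp}. This is also the form in which it is quoted in \cite[Appendix C]{ST}.

Put $D=C_0(\R)\rtimes\Z_2$, where $\Z_2$ acts by reflection.

\begin{theorem}\label{thm:structure}
The algebra $C^*_r(G)$ is the direct sum of an ideal with zero $K$-theory and of ideals $B_\lambda$, $\lambda\in\Lambda^+$, with the following properties.
\begin{itemize}
\item The representations $\pi_{\bar\sigma(\lambda),\varphi}$, $\varphi\in\ka^*$, are irreducible and vanish on every summand other than $B_\lambda$.
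\item The algebra $B_\lambda$ is Morita equivalent to $C_0(\ka^*)\otimes D^{\otimes r}$, where $r$ is the number of roots in $R^+$ orthogonal to $\lambda$. Under this equivalence, $\pi_{\bar\sigma(\lambda),\varphi}$ corresponds to $\mathrm{ev}_\varphi\otimes\chi_1\otimes\dots\otimes\chi_r$, for fixed characters $\chi_j$ of $D$.
\end{itemize}
\end{theorem}

Here $\Z_2^r$ is the Knapp--Stein $R$-group. The algebra $D$ has two characters, and the $2^r$ choices of $(\chi_1,\dots,\chi_r)$ correspond to the $2^r$ choices of positive system in (B2).

\end{document}
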